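# Elastic scattering of complex WIMPs at any splitting

Claude

*Autonomous unpublished manuscript*

**Abstract.** The direct detection reach for complex WIMPs, electroweak $n$-plets with hypercharge $Y\neq0$, was derived by Bottaro et al. for minimal mass splittings from scattering on single nucleons. We extend this result at both ends of the allowed range of the neutral splitting $\delta$. At small $\delta$, existing predictions omit a term of the same order in $G_F$: coherent double $Z$ exchange with the whole nucleus. We compute it in closed form, with a bound on the remainder. Near the smallest splitting allowed by solar neutrino data it triples the cross section of the doublet, and it gives the $Y=1$ triplet a new blind spot. At large $\delta$, tree-level unitarity lowers the maximal splittings of the multiplets with $n\geq6$ by factors of 7 to 38. It also forbids any cancellation of the elastic amplitude by Higgs exchange for Dirac fermions with $n\geq6$ and scalars with $n\geq8$. We obtain lower bounds on their cross sections that hold for arbitrary Higgs couplings.

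## I. Introduction

Dark Matter (DM) may be the lightest neutral state of a single electroweak (EW) multiplet $n_Y$. If $Y\neq0$, this state must be split from its neutral partner by an amount $\delta$, so that tree-level $Z$ exchange with nuclei is kinematically closed. Ref. [1] classified these complex WIMPs, assuming that the physics generating $\delta$ lies above ten times the DM mass $M$. The surviving multiplets are the $n_{1/2}$ with even $n\leq12$, the $3_1$ and the $5_1$. Its main conclusion is that large xenon detectors can test most of them *at minimal splitting*.

Later work has addressed both ends of the range of $\delta$. Solar capture requires $\delta>566$ keV for the thermal Dirac doublet [2], and $\delta\gtrsim350$–$600$ keV for larger multiplets with masses up to 100 TeV [3]. At large splitting, Ref. [4] found that Higgs exchange can tune the signal below the neutrino floor for every Dirac candidate except the $5_1$, $10_{1/2}$ and $12_{1/2}$. All these works build the elastic amplitude from single-nucleon amplitudes [5–8].

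Here we improve on this picture in two ways.

First, the two $Z$ bosons can attach to different nucleons while the nucleus stays in its ground state. The energy denominator is then only of order $\delta$. Such $1/\delta$ enhancements were pointed out by Pospelov and Ritz [9]. Batell, Pospelov and Ritz [10] derived the corresponding effective potential for a light dark photon, and used single-nucleon scattering for heavy mediators. To our knowledge the effect has not been included for EW multiplets. We find that on xenon it is as large as the known amplitude for the $2_{1/2}$ and $3_1$.

Second, the Higgs couplings needed to hide a heavy multiplet violate partial-wave unitarity below the cutoff. The method is standard [11], and has been applied to the neutrino mass operator [12] and to the quartic couplings of large scalar multiplets [13]. We use it to bound the DM–Higgs coupling in closed form for every even $n$. This turns the minimal-splitting predictions of Ref. [1] into the lower bounds of Table I. In particular, it removes the blind spots of the Dirac $6_{1/2}$ and $8_{1/2}$ allowed in Ref. [4].

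| Spin | $n_Y$ | $M$ [TeV] | $\delta_{\max}$ of Ref. [1] [GeV] | $\delta_{\max}$ here [GeV] | $a_{\rm EW}$ | $a_h^{\max}$ | $\sigma_{\rm SI}^{\min}$ [cm²] | $\mathcal R_{\min}$ |
|---|---|---|---|---|---|---|---|---|
| Dirac | $6_{1/2}$ | 31.8 | 20 | 1.8 | 49.9 | 30.1 | $3.9\times10^{-47}$ | 0.24 |
| | $8_{1/2}$ | 82 | 10 | 0.59 | 92.5 | 9.8 | $6.8\times10^{-46}$ | 1.6 |
| | $10_{1/2}$ | 158 | 8 | 0.27 | 147 | 4.5 | $2.0\times10^{-45}$ | 2.5 |
| | $12_{1/2}$ | 253 | 6 | 0.16 | 214 | 2.5 | $4.5\times10^{-45}$ | 3.4 |
| Scalar | $6_{1/2}$ | 32.7 | 80 | 12 | 49.9 | 203 | 0 | 0 |
| | $8_{1/2}$ | 84 | 60 | 4.0 | 92.5 | 66.5 | $6.7\times10^{-47}$ | 0.15 |
| | $10_{1/2}$ | 162 | 40 | 1.8 | 147 | 30.3 | $1.4\times10^{-45}$ | 1.6 |
| | $12_{1/2}$ | 263 | 30 | 1.0 | 214 | 16.9 | $3.9\times10^{-45}$ | 2.9 |

*Table I. Maximal neutral splitting and minimal spin-independent (SI) cross section, for the central thermal masses of Ref. [1] and a cutoff $\Lambda\geq10M$. The loop amplitude $a_{\rm EW}$ and the Higgs amplitude $a_h$ are defined in Sec. II. $\mathcal R$ is $\sigma_{\rm SI}/M$ in units of its value for the thermal wino.*

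Sec. II fixes the conventions and the known amplitudes. Sec. III derives the coherent term and Sec. IV the unitarity bound. The nuclear integrals are in Appendix A, and Appendix B estimates the effect of excited nuclear states.

## II. Which elastic amplitude?

For a nucleus of mass $m_A$ and mass number $A$, and relative speed $u$, we write

$$
\frac{d\sigma}{dE_R}=\frac{m_A}{2\pi u^2}\,|\mathcal T(q)|^2 . \tag{1}
$$

A potential $U$ gives the Born amplitude $\mathcal T=-\int d^3r\,e^{-i\mathbf q\cdot\mathbf r}U$, so positive $\mathcal T$ means attraction. We set $\mathcal T(0)=A\,g_0\,a$ with $g_0=3.025\times10^{-11}\ {\rm GeV}^{-2}$. The equivalent cross section per nucleon is then

$$
\sigma_{\rm SI}=\frac{m_N^2g_0^2}{\pi}\,a^2=a^2\times10^{-49}\ {\rm cm}^2,\qquad a=a_{\rm EW}+a_h+a_{\rm coh}. \tag{2}
$$

All cross sections below refer to $q=0$. The last term of $a$ is the new one.

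### A. Electroweak loops

We take the single-nucleon loop amplitude from Ref. [6]. The coefficient of the DM–proton scalar operator in the Lagrangian is

$$
f=(n^2-1-4Y^2)f^W+Y^2f^Z,
$$

with $f^W\simeq2.3\times10^{-11}\ {\rm GeV}^{-2}$, $f^Z\simeq-1.1\times10^{-10}\ {\rm GeV}^{-2}$ and $\sigma_{\rm SI}=4m_N^2f^2/\pi$. Using the same value for neutrons,

$$
a_{\rm EW}=\frac{2f}{g_0}=1.52\,(n^2-1-4Y^2)-7.27\,Y^2 . \tag{3}
$$

For $M\gg m_W$ this does not depend on the DM spin [7]. For $n\geq4$ it agrees within 10% with the amplitudes implied by Table I of Ref. [3]. For the $2_{1/2}$ and $3_1$ the two terms nearly cancel, and the relative uncertainty is large.

### B. Higgs exchange

A Higgs bilinear is either an isosinglet or isotriplet with $Y=0$, or an isotriplet with $Y=\pm1$. For $Y=1/2$ the lowest-dimension couplings are therefore

$$
-\mathscr L=c_S\,\bar\chi\chi\,H^\dagger H+c_+\,\bar\chi T^a\chi\,H^\dagger\frac{\sigma^a}{2}H
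+\Big[\frac{c_0}{2}\sum_{m,m',\lambda}\langle jm\,jm'|1\lambda\rangle\,\overline{\chi^c_m}\chi_{m'}\,(HH)^\dagger_\lambda+{\rm h.c.}\Big]. \tag{4}
$$

Here $j=(n-1)/2$ and $(HH)_{-1}=(H^0)^2$. For scalars the bilinears become $\chi^\dagger\chi$, $\chi^\dagger T^a\chi$ and $\chi_m\chi_{m'}$. The last two terms are the operators $\mathcal O_+$ and $\mathcal O_0$ of Ref. [1]. The first [6] splits no masses and is omitted in Refs. [1,4], but a general lower bound must allow for it.

The neutral component has $m=-1/2$. The isospin-one state with $\lambda=-1$ has squared coefficients proportional to $(j-m)(j+m+1)$. These sum to $n(n^2-1)/6$, and the one at $m=-1/2$ equals $n^2/4$. The relevant Clebsch–Gordan coefficient thus has modulus

$$
C_n=\sqrt{\frac{3n}{2(n^2-1)}} . \tag{5}
$$

For $\langle H^0\rangle=v/\sqrt2$, the splitting and the shift $\Delta$ of the DM mass are

$$
\delta=\zeta\,C_n|c_0|\,v^2,\qquad
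\Delta=\zeta\,\frac{v^2}{2}\Big(c_S+\frac{c_+}{4}-C_n|c_0|\Big), \tag{6}
$$

where $\zeta=1$ for fermions and $\zeta=1/(2M)$ for scalars. The Higgs boson couples to the DM with strength $2\Delta/v$, and to a nucleon with strength $f_Nm_N/v$, where $f_N\simeq0.30$ [14]. Hence

$$
a_h=\frac{2f_Nm_N\Delta}{g_0v^2m_h^2}=19.6\,\frac{\Delta}{\rm GeV}. \tag{7}
$$

For $Y=1$ the splitting operator contains four Higgs fields and acts in Eq. (7) as $\Delta=-\delta$. Its contribution is negligible for MeV splittings.

## III. Small splittings

### A. Coherent double $Z$ exchange

The $Z$ connects the two neutral states with vector coupling $gY/\cos\theta_W$. It couples to a nucleus with strength $gQ_W/(4\cos\theta_W)$, where $Q_W=N-(1-4\sin^2\theta_W)Z$. For either DM spin, the transition potential is, up to a phase,

$$
V(r)=\sqrt2\,G_FY\rho(r),\qquad\int d^3r\,\rho=Q_W, \tag{8}
$$

where $\rho$ is the spherical weak charge density of the ground state. At first order, Eq. (8) reproduces the inelastic cross section of Ref. [3].

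Let $\mu$ be the reduced mass, $E=k^2/2\mu<\delta$ the collision energy, and $\epsilon=-\nabla^2/2\mu-E$. The wave functions of the DM and of its partner obey

$$
\epsilon\,\psi_1+V\psi_2=0,\qquad(\delta+\epsilon)\,\psi_2+V\psi_1=0 . \tag{9}
$$

Since $\delta+\epsilon\geq\delta-E>0$, we can eliminate $\psi_2$ exactly. The DM then moves in the attractive non-local potential $-V(\delta+\epsilon)^{-1}V$.

In xenon $V\lesssim10$ eV. For $\delta-E\gtrsim100$ keV the norm of this potential is at most about $10^{-3}$ eV, while the kinetic energy of localization in the nucleus is about 5 keV. The Born approximation therefore applies:

$$
\mathcal T_{\rm coh}=\langle\phi_{\mathbf k'}|(\delta+\epsilon)^{-1}|\phi_{\mathbf k}\rangle,\qquad\phi_{\mathbf k}=V(r)\,e^{i\mathbf k\cdot\mathbf r}. \tag{10}
$$

Dropping $\epsilon$ gives the $V^2/\delta$ approximation of Ref. [10]. We keep it, because the splittings of interest are not far above the kinetic energies.

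Define

$$
I_0=\int\rho^2,\quad I_1=\int(\nabla\rho)^2,\quad I_2=\int(\nabla^2\rho)^2,\quad
K=\frac{I_1}{2\mu I_0},\quad\eta=\frac{I_0I_2}{I_1^2}-1 . \tag{11}
$$

We now show that, for all $E<\delta$ and all scattering angles,

$$
\mathcal T_{\rm coh}=\frac{2G_F^2Y^2I_0}{\delta+K}\,\big[F_2(q)+\kappa\big],\qquad
|\kappa|\leq\frac{\eta K^2+\frac43EK}{(\delta+K)(\delta-E)}, \tag{12}
$$

with $\kappa\geq0$ at $q=0$. The form factor is

$$
F_2(q)=\frac1{I_0}\int d^3r\,e^{-i\mathbf q\cdot\mathbf r}\left[\rho^2-\frac{(\nabla\rho)^2/2\mu-K\rho^2}{\delta+K}\right],\qquad F_2(0)=1 . \tag{13}
$$

With $D=\delta+K$, insert in Eq. (10) the operator identity

$$
\frac1{\delta+\epsilon}=\frac1D-\frac{\epsilon-K}{D^2}+\frac{(\epsilon-K)^2}{D^2(\delta+\epsilon)} . \tag{14}
$$

We have $\epsilon\,\phi_{\mathbf k}=e^{i\mathbf k\cdot\mathbf r}(-\nabla^2V-2i\mathbf k\cdot\nabla V)/2\mu$. Integrating by parts, with $\mathbf q=\mathbf k'-\mathbf k$,

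$$
\langle\phi_{\mathbf k'}|\epsilon|\phi_{\mathbf k}\rangle=\frac1{2\mu}\int d^3r\,e^{-i\mathbf q\cdot\mathbf r}\Big[(\nabla V)^2+\Big(\frac{q^2}{2}+\mathbf k\cdot\mathbf q\Big)V^2\Big]. \tag{15}
$$

The $V^2$ term vanishes because $|\mathbf k'|=|\mathbf k|$. The first two terms of Eq. (14) therefore give the $F_2$ term of Eq. (12).

The third term of Eq. (14) is a positive operator, so $\kappa\geq0$ in the forward direction. By rotational invariance it has the same expectation value in $\phi_{\mathbf k}$ and $\phi_{\mathbf k'}$. By the Cauchy–Schwarz inequality, this value also bounds the off-diagonal element. It is at most $\|(\epsilon-K)\phi_{\mathbf k}\|^2/[D^2(\delta-E)]$.

It remains to compute this norm. Eq. (15) shows that the mean of $\epsilon$ in $\phi_{\mathbf k}$ is $K$, and

$$
\|\epsilon\,\phi_{\mathbf k}\|^2=\frac1{4\mu^2}\int d^3r\Big[(\nabla^2V)^2+\frac43k^2(\nabla V)^2\Big]
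=\Big[(1+\eta)K^2+\frac43EK\Big]\|\phi_{\mathbf k}\|^2 . \tag{16}
$$

The variance of $\epsilon$ is thus $\eta K^2+\frac43EK$. Since $\|\phi_{\mathbf k}\|^2=2G_F^2Y^2I_0$, Eq. (12) follows.

### B. Direct detection of the light multiplets

For $^{131}$Xe, Appendix A gives $I_0=0.0353\ {\rm GeV}^3$ and $\eta=2.4$. It also gives $K=32$–$36$ keV for $M\geq1$ TeV. Therefore

$$
\boxed{\,a_{\rm coh}=\frac{2G_F^2Y^2I_0}{A\,g_0(\delta+K)}=+\,2.42\;Y^2\,\frac{\rm MeV}{\delta+K}\,}\tag{17}
$$

This term is attractive, independent of $n$, and contains no new parameter. The uncertainties are as follows:

- At $\delta=0.6$ MeV and $u=300$ km/s, Eq. (12) gives $|\kappa|<2\%$.
- The nuclear density contributes about 10%.
- Excited nuclear states and the overlap with $a_{\rm EW}$ are estimated in Appendix B to shift $a$ by no more than about $0.25\,Y^2$.

Table II shows the effect at $\delta=0.6$ MeV, close to the solar bounds [2,3].

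| $n_Y$ | $a_{\rm EW}$ | $a_{\rm coh}$ | $\sigma_{\rm SI}$, loops only [cm²] | $\sigma_{\rm SI}$, total [cm²] |
|---|---|---|---|---|
| $2_{1/2}$ | $1.22$ | $0.95$ | $1.5\times10^{-49}$ | $4.7\times10^{-49}$ |
| $3_1$ | $-1.19$ | $3.82$ | $1.4\times10^{-49}$ | $6.9\times10^{-49}$ |
| $4_{1/2}$ | $19.5$ | $0.96$ | $3.8\times10^{-47}$ | $4.2\times10^{-47}$ |
| $5_1$ | $23.1$ | $3.83$ | $5.4\times10^{-47}$ | $7.3\times10^{-47}$ |

*Table II. Dirac WIMPs on xenon at $\delta=0.6$ MeV, with negligible Higgs exchange and the central values of Eq. (3).*

For the doublet, the coherent term alone corresponds to $9\times10^{-50}\ {\rm cm}^2$. This exceeds the central single-nucleon value $4\times10^{-50}\ {\rm cm}^2$ of Ref. [8]. The total nevertheless stays below the neutrino floor.

For the $3_1$, the loop amplitude is repulsive, so the total changes sign at

$$
\delta_*=\frac{2.42\ {\rm MeV}}{|a_{\rm EW}|}-K . \tag{18}
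$$

This blind spot needs no tuned Higgs coupling. Eq. (3) puts it at 2.0 MeV. The approximate formula of Ref. [1], which reads $a_{\rm EW}\approx n^2-1-16.6\,Y^2$ in our notation, puts it at 0.25 MeV and implies a threefold suppression at 0.6 MeV. With either input, the loop-only prediction is off by a factor of several at the smallest allowed splitting. The cancellation is only partial at $q\neq0$, because $F_2$ differs from the usual form factor.

The coherent term also depends on the target. For iron, Appendix A gives $a_{\rm coh}\simeq1.9\,Y^2\,{\rm MeV}/(\delta+0.11\ {\rm MeV})$. A doublet with $\delta=0.55$ MeV and *vanishing* nucleon amplitudes thus still has $\sigma_{\rm SI}\simeq5\times10^{-50}\ {\rm cm}^2$ on iron. The limit with no SI scattering in the Sun, used for the conservative bounds of Refs. [2,3], is therefore never realized. We do not recompute those bounds here.

## IV. Large splittings

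### A. Unitarity bound on the Higgs coupling

The operators in Eq. (4) turn two Higgs quanta into a WIMP pair. Consider this process at center-of-mass energy $\Lambda\gg v$, with $\beta=\sqrt{1-4M^2/\Lambda^2}$. Gauge boson exchange in the $s$ channel is pure $J=1$, so only the contact terms contribute to $J=0$.

The partial waves are $t_{fi}=\sqrt\beta\,\mathcal M_{fi}/16\pi$, with a factor $1/\sqrt2$ for each identical pair. Unitarity of $S=1+2it$ requires $\sum_{f\neq i}|t_{fi}|^2\leq1/4$. We impose this on the tree amplitudes:

$$
\sum_f|\mathcal M_{fi}|^2\leq\frac{(8\pi)^2}{\beta}, \tag{19}
$$

where the symmetry factors are now included in the sum. The final spins contribute a factor $\mathcal S=2\Lambda^2\beta^2$ for fermions and $\mathcal S=1$ for scalars. Pseudoscalar partners of the operators in Eq. (4) add to the sum without interfering, so they can only strengthen the bound.

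Each operator is isolated by one normalized initial state:

1. The isosinglet $(H^+H^-+H^0\bar H^0)/\sqrt2$ produces each of the $n$ pairs $\chi_m\bar\chi_m$ with coefficient $\sqrt2\,c_S$. The sum is $2n\,c_S^2\,\mathcal S$.
2. The isotriplet $(H^+H^--H^0\bar H^0)/\sqrt2$ produces $\chi_m\bar\chi_m$ with coefficient $m\,c_+/\sqrt2$. The sum is $n(n^2-1)\,c_+^2\,\mathcal S/24$.
3. The state $H^0H^0$ produces $\chi_m\chi_{m'}$ with coefficient $2c_0^*\langle jm\,jm'|1,-1\rangle$. With the two symmetry factors, the sum is $|c_0|^2\,\mathcal S$.

Writing $c_*=8\pi/\sqrt{\beta\mathcal S}$, we obtain

$$
|c_S|\leq\frac{c_*}{\sqrt{2n}},\qquad|c_+|\leq c_*\sqrt{\frac{24}{n(n^2-1)}},\qquad|c_0|\leq c_* . \tag{20}
$$

Substituting in Eq. (6) gives

$$
\boxed{\;\delta\leq2\Delta_*\sqrt{\frac{3n}{n^2-1}},\qquad
|\Delta|\leq\frac{\Delta_*}{\sqrt n}\left[1+\sqrt{\frac{3(n+1)}{n-1}}\,\right]\;}\tag{21}
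$$

where

$$
\Delta_*=\frac{\zeta v^2c_*}{2\sqrt2}=
\begin{cases}
2\pi v^2/(\Lambda\,\beta^{3/2})&\text{Dirac},\\[2pt]
\sqrt2\,\pi v^2/(M\beta^{1/2})&\text{scalar}.
\end{cases}\tag{22}
$$

Both bounds become stronger as $\Lambda$ grows. We set $\Lambda=10M$, the smallest cutoff admitted in Ref. [1]. Eqs. (7) and (21) then give $\delta_{\max}$ and $a_h^{\max}$ in Table I. For example, the Dirac $8_{1/2}$ has $\Delta_*=0.479$ GeV, so $|\Delta|\leq0.502$ GeV and $|a_h|\leq9.8$.

### B. Which WIMPs can hide?

For $n\geq4$ the loop amplitude is attractive, and by Eq. (12) so is the coherent term. Only Higgs exchange can reduce the signal. Whenever $a_{\rm EW}>a_h^{\max}$, it follows that

$$
\sigma_{\rm SI}\geq\big(a_{\rm EW}-a_h^{\max}\big)^2\times10^{-49}\ {\rm cm}^2 . \tag{23}
$$

This holds for all couplings in Eq. (4) compatible with Eq. (19), and for any splitting that closes the inelastic channel. By Table I, it applies to Dirac WIMPs with $n\geq6$ and scalars with $n\geq8$.

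Eq. (19) cannot give such a bound for any other candidate at the masses of Ref. [1]. The coupling $c_S$, which splits no masses, can supply $a_h=-19.6\,\Delta_*/(\sqrt n\ {\rm GeV})$ by itself, for any $Y$. This equals $-35$ for the Dirac $5_1$ at 9.9 TeV and $-67$ for the scalar $6_{1/2}$. Both suffice to cancel $a_{\rm EW}+a_{\rm coh}$, and the remaining multiplets have more room. The absence of a blind spot for the $5_1$ in Ref. [4] is thus specific to $c_S=0$.

For $M\gg m_A$ the event rate scales as $\sigma_{\rm SI}/M$. We normalize it to the thermal wino, which has $M=2.86$ TeV [15] and $a_{\rm EW}=12.2$. According to Ref. [4], 50 tonne-years of xenon exposure can exclude the wino. The same exposure then covers the *entire* parameter space of every entry in Table I with $\mathcal R_{\min}>1$, including the Dirac $8_{1/2}$.

Eq. (19) is a tree-level criterion, and we have neglected the running of the couplings. The candidates differ in how sensitive they are to this and to the other inputs.

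- **Dirac $8_{1/2}$.** Higgs exchange changes the amplitude by at most 11%. A zero would violate Eq. (19) already at $\Lambda\simeq2.4M$.
- **Dirac $6_{1/2}$ and scalar $8_{1/2}$.** These are the marginal cases. The lowest thermal masses of Ref. [1] raise $a_h^{\max}$ to 36 and 74, still below the lower limits 47 and 87 on $a_{\rm EW}$ implied by Ref. [3]. With the rougher formula of Ref. [1], quoted below Eq. (18), the first margin would almost vanish and the second would be lost.
- **$n=10,12$.** The gauge interactions themselves become strong below $10M$ [1,16]. These rows share that limitation with the corresponding rows of Ref. [1].

Finally, large Higgs couplings add annihilation channels and can raise the thermal mass. This lowers $\Delta_*$, so $\delta_{\max}$ and $\sigma_{\rm SI}^{\min}$ remain valid. $\mathcal R_{\min}$ must then be evaluated at the new mass.

## V. Conclusions

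We have extended the direct detection predictions of Ref. [1] from minimal to arbitrary splitting, taking its list of candidates and thermal masses as input.

For MeV splittings and below, elastic scattering is not a sum over single nucleons. The coherent term of Eq. (17) changes the cross sections of the two lightest Dirac candidates by factors of a few. It also ensures that a doublet captured in the Sun scatters elastically on heavy nuclei even if its nucleon amplitudes vanish.

For large splittings, unitarity gives the bounds of Eq. (21). Dirac WIMPs with $n\geq6$ and scalars with $n\geq8$ then have no blind spot. At the tabulated masses, Dirac WIMPs with $n\geq8$ and scalars with $n\geq10$ always scatter more often than the thermal wino. The lighter candidates can still be hidden, so testing them fully requires colliders or indirect searches.

## Appendix A: Nuclear integrals

We use the Helm density [17]: a uniform ball of radius $R$ and volume $\Omega$, convolved with a Gaussian of variance $s^2$ per axis. Two such balls at distance $d\leq2R$ overlap in a volume

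$$
\Omega\left(1-\frac{3d}{4R}+\frac{d^3}{16R^3}\right).
$$

$I_0$ is $Q_W^2/\Omega^2$ times the average of this volume over a Gaussian $\mathbf d$ of variance $2s^2$ per axis. The required moments are $\langle d\rangle=4s/\sqrt\pi$ and $\langle d^3\rangle=32s^3/\sqrt\pi$. With $x=s/R$, up to terms suppressed by $e^{-1/x^2}$,

$$
I_0=\frac{Q_W^2}{\Omega}\,h,\qquad h=1-\frac{3x-2x^3}{\sqrt\pi}. \tag{A1}
$$

The squared Fourier transform of $\rho$ depends on $s$ only through $e^{-p^2s^2}$. Hence $I_l=(-\partial/\partial s^2)^lI_0$, which gives

$$
I_1=\frac{Q_W^2}{\Omega}\,\frac{3(1-2x^2)}{2\sqrt\pi Rs},\qquad
I_2=\frac{Q_W^2}{\Omega}\,\frac{3(1+2x^2)}{4\sqrt\pi Rs^3}. \tag{A2}
$$

We take $s=0.9$ fm and $\sin^2\theta_W=0.238$. The xenon radius is chosen to give an rms weak radius of 4.9 fm, which allows for a neutron skin.

| Nucleus | $Q_W$ | $R$ [fm] | $h$ | $I_0$ [fm⁻³] | $I_1/I_0$ [fm⁻²] | $I_2/I_0$ [fm⁻⁴] |
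|---|---|---|---|---|---|---|
| $^{131}$Xe | 74.4 | 6.0 | 0.750 | 4.59 | 0.200 | 0.135 |
| $^{56}$Fe | 28.8 | 4.4 | 0.663 | 1.54 | 0.295 | 0.215 |

For xenon, changing $R$ by 0.15 fm changes $I_0$ by 7%, and changing $s$ by 0.1 fm changes it by 4%.

The same construction gives the slope of $F_2$ for $K\ll\delta$. The overlap region has second moment $\Omega\,[3R^2/5-3Rd/4+d^2/4-d^5/(320R^3)]$ about its center. The product of the two Gaussians adds $3s^2/2$ to the mean square radius. Dropping the negligible $d^5$ term,

$$
\langle r^2\rangle_{\rho^2}=\frac{3s^2}{2}+\frac1h\left(\frac{3R^2}{5}-\frac{3Rs}{\sqrt\pi}+\frac{3s^2}{2}\right)=19.4\ {\rm fm}^2 \tag{A3}
$$

for xenon, compared with $24.0\ {\rm fm}^2$ for $\rho$. Thus $F_2$ falls slightly more slowly than the usual form factor, and exceeds it by about 5% at $E_R=10$ keV.

## Appendix B: Excited nuclear states

Eq. (12) concerns the ground-state intermediate nucleus. Here we estimate the remaining terms. Unlike Eq. (12), the estimate relies on a nuclear model.

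The full second-order forward amplitude is

$$
\mathcal T^{(2)}=2G_F^2Y^2\sum_X\int\frac{d^3p}{(2\pi)^3}\,
\frac{|\langle X|\hat\rho(\mathbf p)|0\rangle|^2}{\delta-E+\omega_X+(\mathbf k+\mathbf p)^2/2\mu}, \tag{B1}
$$

where $\omega_X\geq0$ is the excitation energy. The term $X=0$ is Eq. (10). For $E<\delta$ every term is non-negative, so excited states cannot cancel it.

Part of Eq. (B1) is already contained in $a_{\rm EW}$. Let $k_F$ and $E_F$ be the neutron Fermi momentum and energy. For $p>p_c=2k_F\simeq0.5$ GeV we use the impulse approximation, in which Eq. (B1) reduces to the free-nucleon terms. For $p<p_c$ the free-nucleon terms must be subtracted and replaced by the nuclear ones. For neutrons at rest, the subtraction is at most

$$
2G_F^2Y^2N\int_{p<p_c}\frac{d^3p}{(2\pi)^3}\,\frac{2m_N}{p^2}
=2G_F^2Y^2\,\frac{Nm_Np_c}{\pi^2}\simeq0.25\,Y^2Ag_0 . \tag{B2}
$$

The excited states that replace it are limited by the static density response. In a Fermi gas, $\sum_{X\neq0}|\langle X|\hat\rho|0\rangle|^2/\omega_X\leq3N/(4E_F)$. Integrating this over $p<2k_F$ gives the same value as Eq. (B2).

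The two corrections have opposite signs, so their net effect on $a$ is no more than about $0.25\,Y^2$. This is 7% of $a_{\rm coh}$ at $\delta=0.6$ MeV, and is negligible in Table I. Low-lying collective levels, which a Fermi gas lacks, can only add attraction.

## References

[1] S. Bottaro, D. Buttazzo, M. Costa, R. Franceschini, P. Panci, D. Redigolo and L. Vittorio, Eur. Phys. J. C 82, 992 (2022), arXiv:2205.04486.

[2] M. Pospelov and H. Ramani, arXiv:2609.02775.

[3] J. P. Luengas, M. Pospelov and H. Ramani, arXiv:2609.38316.

[4] I. M. Bloch, S. Bottaro, D. Redigolo and L. Vittorio, JHEP 08 (2025) 216, arXiv:2410.02723.

[5] J. Hisano, K. Ishiwata, N. Nagata and T. Takesako, JHEP 07 (2011) 005, arXiv:1104.0228.

[6] N. Nagata and S. Shirai, arXiv:1411.0752, Eqs. (3), (11) and (12).

[7] R. J. Hill and M. P. Solon, Phys. Rev. Lett. 112, 211602 (2014), arXiv:1309.4092.

[8] Q. Chen and R. J. Hill, Phys. Lett. B 804, 135364 (2020), arXiv:1912.07795; central value as quoted in Ref. [2].

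[9] M. Pospelov and A. Ritz, Phys. Rev. D 78, 055003 (2008), arXiv:0803.2251.

[10] B. Batell, M. Pospelov and A. Ritz, Phys. Rev. D 79, 115019 (2009), arXiv:0903.3396.

[11] B. W. Lee, C. Quigg and H. B. Thacker, Phys. Rev. D 16, 1519 (1977).

[12] F. Maltoni, J. M. Niczyporuk and S. Willenbrock, Phys. Rev. Lett. 86, 212 (2001).

[13] K. Earl, K. Hartling, H. E. Logan and T. Pilkington, arXiv:1303.1244 and arXiv:1311.3656.

[14] M. Hoferichter, P. Klos, J. Menéndez and A. Schwenk, Phys. Rev. Lett. 119, 181803 (2017).

[15] S. Bottaro et al., Eur. Phys. J. C 82, 31 (2022), arXiv:2107.09688.

[16] K. Hally, H. E. Logan and T. Pilkington, Phys. Rev. D 85, 095017 (2012), arXiv:1202.5073.

[17] R. H. Helm, Phys. Rev. 104, 1466 (1956); J. D. Lewin and P. F. Smith, Astropart. Phys. 6, 87 (1996).
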